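\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cIZ}{\mathcal{I}_{\mathbb Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bld}[1]{{\mathbf{#1}}}
\newcommand{\chk}{\mathrm{Ch}_k}
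\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

\title[Commutative models without differentials]{Commutative models for
$E_\infty$ algebras and homotopy types without differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richter and Sagave model the cochains of a space by a strictly
commutative differential graded algebra in diagrams indexed by the
category $\cI$ of finite sets and injections. We show that the
differential can be removed as well. Over a ground ring of positive
characteristic, ordinary commutative algebras in $\cI$-diagrams of
modules model all connective $E_\infty$ dgas. The same is true over every
ground ring once the injections are labelled by integers.

We apply the construction to polynomial forms. The closed forms on a
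nilpotent space of finite type make up a graded commutative algebra, with
zero differential, that determines its integral homotopy type. The
$p$-adic homotopy theory of finite nilpotent complexes embeds fully
faithfully into that of commutative $\cI$-algebras over a fixed base
algebra, with neither a differential nor a grading.
\end{abstract}

\maketitle

\section{Introduction}
An algebraic model for a class of spaces should retain the homotopy type
and carry as little structure as possible. In rational homotopy theory, a
commutative multiplication and a differential are enough: Sullivan's
algebra of polynomial forms determines the rational homotopy type of a
nilpotent space of finite type~\cite{Sul}. Integrally, Mandell showed that
such a space is determined by its cochains, viewed as an $E_\infty$
dga~\cite{Man06}. Now the multiplication is commutative only up to an
infinite system of homotopies.

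These homotopies can be absorbed into a diagram category. Let $\cI$ be the
category of the finite sets $\bld m=\{1,\dots,m\}$, $m\geq0$, and
injections, with the symmetric monoidal structure given by concatenation.
A \emph{commutative $\cI$-dga} over a commutative ring $k$ is a lax
symmetric monoidal functor from $\cI$ to chain complexes of $k$-modules.
Richter and Shipley proved that commutative $\cI$-dgas model $E_\infty$
dgas~\cite{RSh}. Richter and Sagave then constructed a commutative
$\cI$-dga $A^{\cI}(X)$ of polynomial forms whose homotopy colimit is the
cochain algebra $C(X;k)$~\cite{RS}. This brings the integral theory back to
Sullivan's two ingredients, a commutative product and a differential.

In this paper we show that the product alone suffices. We call a lax
symmetric monoidal functor from $\cI$ to $k$-modules a \emph{commutative
$\cI$-algebra}. It consists of $\Sigma_m$-modules $R(\bld m)$, maps induced
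by injections, a unit, and associative and commutative products
$R(\bld m)\otimes R(\bld n)\to R(\bld m\sqcup\bld n)$. These are the
commutative monoids in the abelian tensor category of
FI-modules~\cite{CEF} or, equivalently, the twisted commutative
algebras~\cite{SS12} with a chosen element in $R(\bld 1)$. We also use the
category $\cIZ$ in which an injection comes with an integer label at each
element of its source, so that $\bld m$ has automorphism group
$\bZ\wr\Sigma_m$; compare~\cite{SS19}. For either category $\cK$, a map of
commutative $\cK$-algebras is a \emph{$\cK$-equivalence} if it induces
isomorphisms on the left derived functors $H_*(\cK;-)$ of the colimit.

\begin{theorem}\label{thm:main}
Let $k$ be a commutative ring.
\begin{enumerate}[(i)]
\item If $k$ has positive characteristic, then the homotopy colimit is an
equivalence from the homotopy theory of commutative $\cI$-algebras to that
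of connective $E_\infty$ dgas over $k$. This fails for every $k$ of
characteristic zero.
\item For arbitrary $k$, the homotopy colimit is an equivalence from the
homotopy theory of commutative $\cIZ$-algebras to that of connective
$E_\infty$ dgas over $k$.
\end{enumerate}
\end{theorem}

Over $\bF_p$, for example, every connective $E_\infty$ dga, with its
Dyer--Lashof operations and Massey products, is encoded by a sequence of
representations of symmetric groups with a commutative product. Every
map and every higher homotopy between such dgas is accounted for in the
same way. For a general ring $k$, commutative $\cI$-algebras still model
the $p$-complete connective $E_\infty$ dgas
(Theorem~\ref{thm:complete}).

Cochain algebras are not connective, and for them we use a graded version
of the construction. To a simplicial set $X$ we associate a graded
commutative $\cK$-algebra $Z^*(X;k)$ of \emph{closed} polynomial forms. It
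has zero differential. Here $\cK=\cIZ$, or $\cK=\cI$ if $k$ has positive
characteristic. The cohomology of $X$ reappears in the natural isomorphisms
\begin{equation}\label{eq:intro-homology}
H_s(\cK;Z^n(X;k))\cong H^{n-s}(X;k)\qquad(s,n\geq0).
\end{equation}

\begin{theorem}\label{thm:integral}
Let $X$ and $Y$ be nilpotent spaces of finite type. They are weakly
equivalent if and only if $Z^*(X;\bZ)$ and $Z^*(Y;\bZ)$ are connected by a
chain of $\cIZ$-equivalences of graded commutative $\cIZ$-algebras.
\end{theorem}

At a prime $p$ one can do without the labels and without the grading, and
one recovers the mapping spaces. We write $Z^{\ev}(X)$ for
$\bigoplus_{n}Z^{2n}(X;\overline{\bF}_p)$, viewed as an ungraded
commutative $\cI$-algebra.

\begin{theorem}\label{thm:p-adic}
Let $X$ and $Y$ be finite complexes, with $Y$ connected and nilpotent. In
the homotopy theory of commutative $\cI$-algebras over $\overline{\bF}_p$,
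the space of maps $Z^{\ev}(Y)\to Z^{\ev}(X)$ under $Z^{\ev}(*)$ is
naturally equivalent to $\Map(X,Y^{\wedge}_p)$.
\end{theorem}

Theorem~\ref{thm:main} is in the tradition of the theorems of
Kan--Thurston~\cite{KT}, McDuff~\cite{McD} and Thomason~\cite{Tho}, which
realize homotopy types by discrete groups, monoids and symmetric monoidal
categories. The groups $H_*(\cI;M)$ are familiar from the theory of
symmetric spectra. There they occur as the homology of the injection
monoid and measure the difference between naive and true homotopy
groups; see Schwede~\cite{Sch} and Sagave--Schwede~\cite{SSch}. The other
algebraic models for integral homotopy types known to us, such as those of
Horel~\cite{Hor} and Yuan~\cite{Yua}, are built from derived or spectral
objects.

\begin{remark}
Theorems~\ref{thm:integral} and~\ref{thm:p-adic} use Mandell's theorems
\cite{Man06,Man01} as input and do not reprove them. We also do not answer
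the question recorded in~\cite[\S1]{RS}, whether the diagrammatic approach
can be modified to give a full functor over $\bZ$. We do not know whether
the labels can be avoided in Theorem~\ref{thm:integral}.
\end{remark}

\subsection{Outline of the construction}
The argument is borrowed from the sheaf theoretic proof of de Rham's
theorem. The sheaves of forms have no higher cohomology, so the single
sheaf of closed $n$-forms remembers the cohomology of the manifold in a
range of degrees. We replace sheaves by $\cK$-diagrams and sheaf
cohomology by $H_*(\cK;-)$. What we need is a strictly commutative
resolution $\Omega$ of $k$ whose terms have no homology.

For $\cK=\cIZ$ we take the forms on affine $m$-space that are affine in
each variable separately. As an $\cI$-dga, this is the algebra
$A^{\cI}(\Delta^1)$ of Richter and Sagave, and we let the labels act by
translation. In the colimit, the coordinate $x$ is identified with $x+1$,
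which forces $1=0$. For $\cK=\cI$ we use barycentric coordinates
$t_1,\dots,t_N$ on the simplices spanned by $N$-element subsets. The
colimit identifies the $t_i$, and the relation $t_1+\dots+t_N=1$ forces
$1=0$ as soon as $N$ vanishes in $k$. In both cases every module over the
degree zero part of $\Omega$ is acyclic. We then replace a connective
commutative $\cK$-dga $E$ by the algebra of $0$-cycles of $E\otimes\Omega$.

\subsection{Notations and conventions}
We write $\chk$ for the category of unbounded, homologically graded chain
complexes of $k$-modules, $Z_q$ for the $q$-cycles, and $\tau_{\geq q}$ for
the truncation $(\dots\to P_{q+1}\to Z_qP)$. The complex $M[q]$ is the
module $M$ placed in degree $q$. The complex $D^0$ has $k$ in degrees $0$
and $-1$ and the identity as differential. A complex is \emph{connective} if its homology
vanishes in negative degrees.

The \emph{homotopy theory} of a category with weak equivalences is the
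$\infty$-category obtained by inverting them. We identify the homotopy
theory of $E_\infty$ dgas with the $\infty$-category of commutative
algebras in the derived $\infty$-category of $k$~\cite{Hin}.

\subsection{Organization}
Section~\ref{sec:hocolim} contains the facts about homotopy colimits that
we need. In Section~\ref{sec:forms} we construct $\Omega$ and use it to
remove the differential. Section~\ref{sec:theory} completes the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:cochains} we introduce closed
forms on a space and prove Theorems~\ref{thm:integral}
and~\ref{thm:p-adic}.

\section{Homotopy colimits of \texorpdfstring{$\cK$}{K}-chain complexes}
\label{sec:hocolim}

\begin{definition}
The category $\cIZ$ has the same objects as $\cI$. A morphism
$\bld m\to\bld n$ is a pair $(\alpha,g)$ of an injection $\alpha$ and a
function $g\colon\bld m\to\bZ$, and composition is given by
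$(\beta,h)(\alpha,g)=(\beta\alpha,\,g+h\circ\alpha)$.
\end{definition}

From now on $\cK$ is $\cI$ or $\cIZ$, and $\pi\colon\cK\to\cI$ is the
functor that forgets the labels. For $\cK=\cI$, all labels below are
understood to be zero. Concatenation makes $\cK$ a permutative category
whose unit $\bld 0$ is initial, and $\pi$ preserves this structure
strictly. We evaluate diagrams on subsets $S\subseteq\bld n$ by means of
the order preserving bijection $S\cong\{1,\dots,|S|\}$.

A \emph{$\cK$-chain complex} is a functor $\cK\to\chk$, and a
\emph{commutative $\cK$-dga} is a lax symmetric monoidal such functor. A
commutative $\cK$-dga is a \emph{commutative $\cK$-algebra} if it is
concentrated in degree $0$. It is a \emph{graded commutative $\cK$-algebra}
if it is concentrated in non-positive degrees and has zero differential.

\subsection{Homotopy colimits}
For a functor $P\colon\cA\to\chk$ on a small category, let $P_{h\cA}$ be
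the direct sum totalization of the simplicial replacement of $P$, as
in~\cite[\S2]{RS}. This construction is exact and preserves direct sums,
filtered colimits and levelwise quasi-isomorphisms. For a diagram of
modules $M$ we have $H_s(M_{h\cA})=H_s(\cA;M)$. The filtration by
simplicial degree is exhaustive and bounded below, so it gives a
convergent spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,q}=H_s(\cA;H_qP)\Longrightarrow H_{s+q}(P_{h\cA}).
\end{equation}
The shuffle maps
$P_{h\cA}\otimes Q_{h\cB}\to(P\otimes Q)_{h(\cA\times\cB)}$ are
associative, unital and symmetric~\cite[\S2]{RS}.

Richter and Sagave show in~\cite[\S2]{RS} that the Barratt--Eccles operad
$\cE$ acts on $E_{h\cI}$ for every commutative $\cI$-dga $E$. Their
construction uses only that the index category is permutative, and it is
natural for strict permutative functors. So $E_{h\cK}$ is an $\cE$-algebra
for a commutative $\cK$-dga $E$, and $(\pi^*E)_{h\cK}\to E_{h\cI}$ is a map
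of $\cE$-algebras for a commutative $\cI$-dga $E$.

A map $P\to Q$ of $\cK$-chain complexes is a \emph{$\cK$-equivalence} if
$P_{h\cK}\to Q_{h\cK}$ is a quasi-isomorphism. We write $\cK_{\geq m}$ for
the full subcategory of objects with at least $m$ elements.

\begin{definition}
A $\cK$-chain complex $P$ is \emph{stable} if for every $q$ there is an
$m(q)$ such that $H_qP$ sends all morphisms of $\cK_{\geq m(q)}$ to
isomorphisms.
\end{definition}

\begin{lemma}\label{lem:stable}
If $P$ is stable, then $H_q(P(\bld n))\to H_q(P_{h\cK})$ is an isomorphism
for $n\geq m(q)$. In particular:
\begin{enumerate}[(i)]
\item The map $(\tau_{\geq q}P)_{h\cK}\to P_{h\cK}$ is an isomorphism on
homology in degrees $\geq q$, and its source has no homology in degrees
$<q$.
\item If $Q$ is a stable $\cI$-chain complex, then $\pi^*Q$ is stable and
$(\pi^*Q)_{h\cK}\to Q_{h\cI}$ is a quasi-isomorphism.
\end{enumerate}
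\end{lemma}
\begin{proof}
The natural maps $\bld l\to\bld l\sqcup\bld m\leftarrow\bld m$ show that
the nerve of $\cK_{\geq m}$ is contractible. Sending $\bld l$ to the
inclusion $\bld n\to\bld n\sqcup\bld l$ is an equivalence from
$\cK_{\geq m-n}$ to the comma category $\bld n\downarrow\cK_{\geq m}$.
Hence $\cK_{\geq m}\to\cK$ is homotopy cofinal, and $H_*(\cK;H_qP)$ is the
homology of a contractible category with coefficients in a local system.
So~\eqref{eq:ss} is concentrated in the column $s=0$, where it is given by
$H_q(P(\bld n))$ for $n\geq m(q)$. Since $\tau_{\geq q}P$ and $\pi^*Q$ are
again stable, (i) and (ii) follow.
\end{proof}

\subsection{Changing the index category}
To pass from $\cK$ to $\cI$ we need a homotopy left Kan extension along
$\pi$ that preserves strict commutativity. The usual comma categories are
too large for this, and we replace them by equivalent subcategories.

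\begin{construction}\label{constr:kan}
Let $\cP(\bld n)$ be the category whose objects are the subsets
$S\subseteq\bld n$ and whose morphisms are the inclusions $S\subseteq S'$
together with a labelling of $S$. Let $\cQ(\bld n)$ be the category of
pairs $(S,h)$ of a subset $S\subseteq\bld n$ and a labelling $h$ of $S$,
with one morphism $(S,h)\to(S',h')$ whenever $S\subseteq S'$. Sending this
morphism to the inclusion with labels $h-h'|_S$ defines a functor
$\cQ(\bld n)\to\cP(\bld n)$. A $\cK$-chain complex $P$ restricts to both
categories by $S\mapsto P(S)$, and we set
\[
(\pi_!P)(\bld n)=P_{h\cP(\bld n)},\qquad
\overline P(\bld n)=P_{h\cQ(\bld n)}.
\]
An injection $\alpha$ acts on $\pi_!P$ through $S\mapsto\alpha(S)$ and the
isomorphisms $P(S)\to P(\alpha S)$ with labels zero. A morphism
$(\alpha,g)$ acts on $\overline P$ through
$(S,h)\mapsto(\alpha S,(h+g)\circ\alpha^{-1})$ and the same isomorphisms.
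Thus $\pi_!P$ is an $\cI$-chain complex and $\overline P$ is a $\cK$-chain
complex.

For $P$ as above and an $\cI$-chain complex $Q$ there are natural maps
\begin{equation}\label{eq:unit-counit}
P\xleftarrow{\ \rho\ }\overline P\xrightarrow{\ \eta\ }\pi^*\pi_!P,
\qquad \pi_!\pi^*Q\xrightarrow{\ \varepsilon\ }Q .
\end{equation}
Here $\eta$ is induced by $\cQ(\bld n)\to\cP(\bld n)$. The map $\rho$ is
induced by the inclusions $S\to\bld n$ with labels $h$, and $\varepsilon$
by the inclusions $S\to\bld n$. For $P=\pi^*Q$ we have
$\pi^*(\varepsilon)\circ\eta=\rho$.

Disjoint union gives \emph{isomorphisms} of categories
$\cP(\bld n)\times\cP(\bld n')\cong\cP(\bld n\sqcup\bld n')$ that are
strictly compatible with associativity and symmetry, and likewise for
$\cQ$. If $E$ is a commutative $\cK$-dga, the shuffle maps and the product
of $E$ therefore make $\pi_!E$ a commutative $\cI$-dga and $\overline E$ a
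commutative $\cK$-dga. The maps~\eqref{eq:unit-counit} are multiplicative
when $P$ and $Q$ are commutative dgas.
\end{construction}

\begin{lemma}\label{lem:kan}
The map $\rho$ is a levelwise quasi-isomorphism, and the composite
\[
\overline P_{h\cK}\xrightarrow{\eta}(\pi^*\pi_!P)_{h\cK}\to(\pi_!P)_{h\cI}
\]
is a quasi-isomorphism. If $Q$ is stable, then $\varepsilon$ is an
$\cI$-equivalence.
\end{lemma}
\begin{proof}
The first claim holds because $(\bld n,0)$ is terminal in $\cQ(\bld n)$.
In the second claim, source and target are exact functors of $P$ that
preserve direct sums and levelwise quasi-isomorphisms. So it suffices to
consider the generators $P=k\{\cK(\bld m,-)\}$ of the derived category of
$\cK$-diagrams. Then $(\pi_!P)(\bld n)$ is the chain complex of the
category of pairs $(S\subseteq\bld n,\ \bld m\to S)$. This category is a
disjoint union, over the injections $\alpha\colon\bld m\to\bld n$, of
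categories with initial object $(\alpha(\bld m),(\alpha,0))$. Hence
$\pi_!P$ is levelwise quasi-isomorphic to $k\{\cI(\bld m,-)\}$. Both
homotopy colimits have homology $k$ in degree $0$ and nothing else, and
the map respects the generators given by $\id_{\bld m}$.

For the last claim, apply the first two to $P=\pi^*Q$ and use
$\pi^*(\varepsilon)\circ\eta=\rho$ and Lemma~\ref{lem:stable}(ii).
\end{proof}

\section{Resolving the unit by polynomial forms}\label{sec:forms}
We treat two cases in parallel. Either $\cK=\cIZ$ and $N=0$, or $\cK=\cI$
and $N\geq1$ is an integer. We call a map of $\cK$-chain complexes an
\emph{$N$-equivalence} if multiplication by $N$ is bijective on the
homology of the homotopy colimit of its cone. The $N$-equivalences satisfy
two-out-of-three and contain the $\cK$-equivalences. If $N$ is zero in $k$,
as it is in the first case, then the two classes coincide.

\subsection{The two resolutions}
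In the following constructions, tensor products indexed by finite sets are
formed using the symmetry of $\chk$, including its signs.

\begin{construction}\label{constr:line}
Let $\cK=\cIZ$. Let $W$ be the complex of affine forms on a line. It has
basis $1,x$ in degree $0$ and $dx$ in degree $-1$. An integer $g$ acts on
$W$ by $x\mapsto x+g$, fixing $1$ and $dx$. We set
\[
\Omega(\bld m)=W^{\otimes\bld m}.
\]
A morphism $(\alpha,g)$ applies $g(i)$ to the $i$-th factor, moves this
factor to position $\alpha(i)$, and inserts $1$ in the remaining
positions. The product is concatenation of tensors.
\end{construction}

\begin{construction}\label{constr:simplex}
Let $\cK=\cI$. For a set $S$ with $N$ elements, let $W_S$ be the complex of
affine forms on the simplex with vertex set $S$. In degree $0$ it is the
free module on symbols $t_i$, $i\in S$, and we write $1=\sum_{i\in S}t_i$.
In degree $-1$ it is the quotient of this module by $k\cdot1$, and the
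differential is the projection. We set
\[
\Omega(\bld m)=\bigotimes_{S\subseteq\bld m,\ |S|=N}W_S .
\]
An injection $\alpha$ sends the factor $W_S$ isomorphically to
$W_{\alpha S}$ and inserts $1$ in the remaining factors. The product
$\Omega(\bld m)\otimes\Omega(\bld n)\to\Omega(\bld m\sqcup\bld n)$ inserts
$1$ in the factors indexed by subsets that meet both $\bld m$ and $\bld n$.
\end{construction}

In both cases, $\Omega$ is a commutative $\cK$-dga concentrated in
non-positive degrees.

\begin{lemma}\label{lem:Omega}
The unit $k\to\Omega(\bld m)$ is a chain homotopy equivalence for every
$\bld m$. The class of the unit in $\colim_{\cK}\Omega_0$ is of the form
$N\cdot a$.
\end{lemma}
\begin{proof}
As a chain complex, each of $W$ and $W_S$ is the direct sum of $k\cdot1$
and copies of $D^0$. This gives the first claim. In
Construction~\ref{constr:line}, an automorphism of $\bld 1$ sends $x$ to
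$x+1$. Hence $[1]=[x+1]-[x]=0$ in the colimit. In
Construction~\ref{constr:simplex} we have $\Omega(\bld N)=W_{\bld N}$, and
$\Sigma_N$ permutes the $t_i$ transitively. Hence
$[1]=\sum_i[t_i]=N[t_1]$.
\end{proof}

\subsection{Passing to cycles}
For a $\cK$-chain complex $P$, we write $P\otimes\Omega$ for the
\emph{levelwise} tensor product
$\bld m\mapsto P(\bld m)\otimes\Omega(\bld m)$. If $P$ is a commutative
$\cK$-dga, then so is $P\otimes\Omega$. By Lemma~\ref{lem:Omega}, the map
$P\to P\otimes\Omega$ is a levelwise chain homotopy equivalence. All our
results depend on the next proposition.

\begin{proposition}\label{prop:cycles}
Let $P$ be a $\cK$-chain complex and $F=P\otimes\Omega$. For every integer
$q$, the inclusion $(Z_qF)[q]\to\tau_{\geq q}F$ is an $N$-equivalence.
\end{proposition}
\begin{proof}
We first show that $N$ acts bijectively on $H_*(\cK;M)$ when $M=F_j$ is
one of the terms of $F$. Let $a\in\Omega_0(\bld m)$. The structure map
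$P(\bld n)\to P(\bld m\sqcup\bld n)$ and multiplication by $a$ on $\Omega$
define maps $M(\bld n)\to M(\bld m\sqcup\bld n)$ that are natural in
$\bld n$. They do not commute with the differential of $F$, but we only
consider one term at a time. Together with the functor $\bld m\sqcup-$,
they induce an endomorphism
\[
\mu_a\colon H_*(\cK;M)\to H_*(\cK;M(\bld m\sqcup-))\to H_*(\cK;M)
\]
that depends linearly on $a$. A morphism $\phi\colon\bld m\to\bld m'$ gives
a natural transformation $\phi\sqcup-$ from $\bld m\sqcup-$ to
$\bld m'\sqcup-$. The resulting chain homotopy of homotopy colimits shows
that $\mu_{\phi_*a}=\mu_a$. So $\mu_a$ depends only on the class of $a$ in
$\colim_{\cK}\Omega_0$. The unit in $\Omega_0(\bld 0)$ acts as the
identity. By Lemma~\ref{lem:Omega} there is thus an $a$ with
$N\mu_a=\id$, as claimed.

The quotient of $\tau_{\geq q}F$ by $(Z_qF)[q]$ is the complex
$\dots\to F_{q+2}\to F_{q+1}\to0$. Since it is bounded below, it is the
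union of subcomplexes that are finite extensions of the $F_j[j]$. Therefore
$N$ acts bijectively on the homology of its homotopy colimit.
\end{proof}

Let $\cC^{\geq0}_{\cK}$ be the category of commutative $\cK$-dgas that are
concentrated in non-negative degrees. We write $\cC^{0}_{\cK}$ for its full
subcategory of commutative $\cK$-algebras.

\begin{theorem}\label{thm:discretize}
The inclusion $\cC^0_{\cK}\to\cC^{\geq0}_{\cK}$ becomes an equivalence of
$\infty$-categories after inverting the $N$-equivalences. An inverse is
given by $E\mapsto Z_0(E\otimes\Omega)$.
\end{theorem}
\begin{proof}
The functors $Z_0$ and $\tau_{\geq0}$ on $\chk$ are lax symmetric monoidal.
For $E$ in $\cC^{\geq0}_{\cK}$ we thus have natural maps
\begin{equation}\label{eq:zigzag}
E\longrightarrow\tau_{\geq0}(E\otimes\Omega)\longleftarrow
Z_0(E\otimes\Omega)
\end{equation}
in $\cC^{\geq0}_{\cK}$. The first is a levelwise quasi-isomorphism, and the
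second is an $N$-equivalence by Proposition~\ref{prop:cycles}. By
two-out-of-three, $Z_0(-\otimes\Omega)$ preserves $N$-equivalences. If $E$
lies in $\cC^0_{\cK}$, then $E\otimes\Omega$ vanishes in positive degrees,
and all of~\eqref{eq:zigzag} lies in $\cC^0_{\cK}$. So both composites are
related to the identity by natural $N$-equivalences.
\end{proof}

\begin{remark}
The functor $Z_0(-\otimes\Omega)$ is lax symmetric monoidal for the Day
convolution product. The same proof therefore applies to $\cK$-modules, and
to algebras in $\cK$-modules over any operad of $k$-modules.

One can see directly where the differential has gone. For $\cK=\cIZ$, a
$0$-cycle of $E(\bld 1)\otimes W$ is uniquely of the form $z+d(xb)$ with
$z\in Z_0E(\bld 1)$ and $b\in E(\bld 1)_1$. If the labels act trivially on
$E$, then the label $1$ acts on these cycles by $(z,b)\mapsto(z+db,b)$.
For $\cK=\cI$, the differential is stored in a similar way in extensions
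of representations of symmetric groups.
\end{remark}

\section{Homotopy theory of commutative \texorpdfstring{$\cK$}{K}-algebras}
\label{sec:theory}
We use the following results from~\cite[\S4]{RS}, which build
on~\cite{RSh,PS}. Commutative $\cI$-dgas carry a cofibrantly generated
model structure, the descending $\cI$-model structure, whose weak
equivalences are the $\cI$-equivalences. For a fibrant object $E$, the map
$H_q(E(\bld m))\to H_q(E(\bld n))$ is an isomorphism for every
$\bld m\to\bld n$ with $m\geq\max(1,-q)$. In particular, fibrant objects
are stable. The model category is Quillen equivalent to $E_\infty$ dgas,
and $E\mapsto E_{h\cI}$ is naturally quasi-isomorphic to the resulting
derived functor. So it is an equivalence of homotopy theories. We fix a
functorial fibrant replacement $E\to E^{\fib}$.

\begin{proposition}\label{prop:connective}
The functor $(-)_{h\cK}$ induces an equivalence from $\cC^{\geq0}_{\cK}$,
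with the $\cK$-equivalences inverted, to the homotopy theory of connective
$E_\infty$ dgas.
\end{proposition}
\begin{proof}
Let $\cC^{\mathrm{cn}}$ be the category of commutative $\cI$-dgas with
connective homotopy colimit. It is a full subcategory of a model category
and is closed under weak equivalences. Its localization is therefore the
corresponding full subcategory of the localization of the model
category~\cite{DK}. So $(-)_{h\cI}$ identifies it with the homotopy theory
of connective $E_\infty$ dgas.

We define $\Psi\colon\cC^{\mathrm{cn}}\to\cC^{\geq0}_{\cK}$ by
$\Psi E=\pi^*\tau_{\geq0}(E^{\fib})$. By Lemma~\ref{lem:stable}, the maps
of $\cE$-algebras
\[
(\Psi E)_{h\cK}\to(\tau_{\geq0}E^{\fib})_{h\cI}\to(E^{\fib})_{h\cI}
\leftarrow E_{h\cI}
\]
are quasi-isomorphisms. Hence $\Psi$ preserves weak equivalences, and it
suffices to show that $\Psi$ induces an equivalence of localizations.

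By Lemma~\ref{lem:kan}, the functor
$\pi_!\colon\cC^{\geq0}_{\cK}\to\cC^{\mathrm{cn}}$ preserves weak
equivalences, and
\[
\pi_!\Psi E\xrightarrow{\ \varepsilon\ }\tau_{\geq0}E^{\fib}\to E^{\fib}
\leftarrow E
\]
is a natural chain of $\cI$-equivalences. Conversely, let $R$ be in
$\cC^{\geq0}_{\cK}$ and put $G=\tau_{\geq0}((\pi_!R)^{\fib})$. Since
$\pi_!R$ is concentrated in non-negative degrees, its fibrant replacement
factors through an $\cI$-equivalence $\pi_!R\to G$. We obtain natural maps
\[
R\xleftarrow{\ \rho\ }\overline R\longrightarrow\pi^*G=\Psi\pi_!R
\]
in $\cC^{\geq0}_{\cK}$. The composite
$\overline R_{h\cK}\to(\pi^*G)_{h\cK}\to G_{h\cI}$ agrees with
$\overline R_{h\cK}\to(\pi_!R)_{h\cI}\to G_{h\cI}$, which is a
quasi-isomorphism by Lemma~\ref{lem:kan}. As $G$ is stable,
Lemma~\ref{lem:stable}(ii) shows that $\overline R\to\pi^*G$ is a
$\cK$-equivalence. So is $\rho$, and thus $\pi_!$ is inverse to $\Psi$.
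\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (ii) we take $\cK=\cIZ$ and $N=0$. For (i) we take $\cK=\cI$ and let
$N$ be the characteristic of $k$. In both cases the $N$-equivalences are
the $\cK$-equivalences, and the claim follows from
Theorem~\ref{thm:discretize} and Proposition~\ref{prop:connective}.

It remains to consider $\cI$ in characteristic zero, where
$k\otimes\bQ\neq0$. For an $\cI$-module $M$, the colimit is the sequential
colimit of the coinvariants $M(\bld m)_{\Sigma_m}$. This is an exact
functor on diagrams of rational vector spaces. Hence $H_s(\cI;M)$ is a
torsion group for $s>0$, as is known from~\cite{Sch}. The square zero
extension $k\oplus k[1]$ is therefore not the homotopy colimit of a
commutative $\cI$-algebra.
\end{proof}

After completion, the labels are unnecessary over every ground ring.

\begin{theorem}\label{thm:complete}
Let $k$ be a commutative ring and $p$ a prime. The category of commutative
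$\cI$-algebras over $k$, with the $p$-equivalences inverted, is equivalent
to the homotopy theory of $p$-complete connective $E_\infty$ dgas over $k$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:discretize} with $N=p$, followed by
Proposition~\ref{prop:connective}. This identifies the localization in
question with the localization of connective $E_\infty$ dgas at the maps
that become quasi-isomorphisms after derived reduction modulo $p$. Derived
$p$-completion is compatible with the tensor product and preserves
connectivity. So it identifies the latter localization with the full
subcategory of $p$-complete objects.
\end{proof}

\section{Closed forms and cochain algebras}\label{sec:cochains}
In this section we assume that $N$ is zero in $k$. Thus $\cK=\cIZ$ and $k$
is arbitrary, or $\cK=\cI$ and $k$ has positive characteristic.

We recall the properties of $A^{\cI}$ established in~\cite[Theorems 1.1
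and~1.3]{RS}. For a simplicial set $X$, the commutative $\cI$-dga
$A^{\cI}(X)$ is descending $\cI$-fibrant, and hence stable. The complex
$A^{\cI}(X)(\bld m)$ is concentrated in degrees between $-m$ and $0$. The
$E_\infty$ dga $A^{\cI}(X)_{h\cI}$ is naturally quasi-isomorphic to
$C(X;k)$.

\begin{definition}
For a stable commutative $\cI$-dga $E$, we let $Z^*(E)$ be the graded
commutative $\cK$-algebra with
\[
Z^n(E)=Z_{-n}(\pi^*E\otimes\Omega),\qquad n\geq0,
\]
placed in homological degree $-n$. The \emph{algebra of closed forms} on a
simplicial set $X$ is $Z^*(X;k)=Z^*(A^{\cI}(X))$.
\end{definition}

\subsection{Recovering the \texorpdfstring{$E_\infty$}{E-infinity} structure}
If $R$ is a graded commutative $\cK$-algebra, then $R_{h\cK}$ is the direct
sum of the complexes $(R^n[-n])_{h\cK}$, and the action of $\cE$ respects
this decomposition. We refer to $n$ as the \emph{weight}. So $R_{h\cK}$ is
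a weight graded $E_\infty$ dga, and a $\cK$-equivalence of graded
commutative $\cK$-algebras induces a quasi-isomorphism of weight graded
$E_\infty$ dgas.

Let $E$ be a stable commutative $\cI$-dga. We put $F=\pi^*E\otimes\Omega$,
$C=F_{h\cK}$ and $\cR=Z^*(E)_{h\cK}$. Then $F$ is stable, and by
Lemma~\ref{lem:stable}(ii) the maps
$E_{h\cI}\leftarrow(\pi^*E)_{h\cK}\to C$ are quasi-isomorphisms of
$\cE$-algebras. Let $e$ be a variable of weight $1$ and degree $0$. The
inclusion $Z^*(E)\to F$ induces a map of weight graded $E_\infty$ dgas
\begin{equation}\label{eq:rees}
\cR\longrightarrow C\otimes k[e^{\pm1}].
\end{equation}

\begin{lemma}\label{lem:rees}
The map~\eqref{eq:rees} is injective on homology, with image
\[
\bigoplus_{n\geq0}\ \bigoplus_{q\geq-n}H_q(C)\,e^n .
\]
\end{lemma}
\begin{proof}
In weight $n$, the map is the composite
$(Z^n(E)[-n])_{h\cK}\to(\tau_{\geq-n}F)_{h\cK}\to F_{h\cK}$. The first map
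is a quasi-isomorphism by Proposition~\ref{prop:cycles}, and the second is
described by Lemma~\ref{lem:stable}(i).
\end{proof}

For $E=A^{\cI}(X)$ this gives the isomorphisms~\eqref{eq:intro-homology}.
In general it says that $\cR$ is the Rees algebra of the filtration of $C$
by its truncations. The next theorem needs no connectivity assumption.

\begin{theorem}\label{thm:graded}
Let $E$ and $E'$ be stable commutative $\cI$-dgas. The $E_\infty$ dgas
$E_{h\cI}$ and $E'_{h\cI}$ are quasi-isomorphic if and only if $Z^*(E)$ and
$Z^*(E')$ are connected by a chain of $\cK$-equivalences of graded
commutative $\cK$-algebras.
\end{theorem}
\begin{proof}
If the homotopy colimits are quasi-isomorphic, then $E$ and $E'$ are
connected by a chain of $\cI$-equivalences of commutative $\cI$-dgas. Using
the fibrant replacement, we may assume that all its terms are stable. By
Lemma~\ref{lem:rees}, the functor $Z^*$ sends this chain to a chain of
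$\cK$-equivalences.

For the converse we work with commutative algebras in the $\infty$-category
of $\bZ$-graded objects of the derived $\infty$-category of $k$. Let $\cR$
be such an algebra and let $y$ be a homology class of degree $0$ and weight
$1$. The telescope $\cR[y^{-1}]$ of multiplication by $y$ has homology
$H_*(\cR)[y^{-1}]$, so it is an idempotent $\cR$-module.
By~\cite[\S4.8.2]{Lur}, it is a commutative $\cR$-algebra, and it is initial
among those in which $y$ is invertible.

For $\cR=Z^*(E)_{h\cK}$, Lemma~\ref{lem:rees} shows that $e$ is a class in
$H_0(\cR)$ and that~\eqref{eq:rees} induces an equivalence
$\cR[e^{-1}]\simeq C\otimes k[e^{\pm1}]$. So the weight zero part of
$\cR[e^{-1}]$ is equivalent to $E_{h\cI}$ as an $E_\infty$ dga. The lemma
also shows that the weight one part of $H_0(\cR)$ is free on $e$ as a module
over the weight zero part. This characterizes $e$ up to a unit.

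Now a chain of $\cK$-equivalences between $Z^*(E)$ and $Z^*(E')$ gives an
equivalence $\cR\simeq\cR'$ of weight graded algebras. It takes $e$ to a
unit multiple of the corresponding class $e'$ and therefore extends to an
equivalence $\cR[e^{-1}]\simeq\cR'[e'^{-1}]$. In weight zero we obtain
$E_{h\cI}\simeq E'_{h\cI}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We apply Theorem~\ref{thm:graded} with $k=\bZ$ and $\cK=\cIZ$ to
$A^{\cI}(X)$ and $A^{\cI}(Y)$. It shows that the algebras of closed forms
are connected by $\cIZ$-equivalences precisely when $C(X;\bZ)$ and
$C(Y;\bZ)$ are quasi-isomorphic $E_\infty$ dgas. For nilpotent spaces of
finite type, the Main Theorem of~\cite{Man06} states that the latter
condition is equivalent to $X\simeq Y$.
\end{proof}

\subsection{Forgetting the grading}
We now take $k=\overline{\bF}_p$, $\cK=\cI$ and $N=p$, and we abbreviate
$C(X;k)$ by $C(X)$. Let $L=k[u^{\pm1}]$ be the strictly commutative dga with
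$u$ of degree $2$ and zero differential. We write $\Map_A$ for mapping
spaces of $E_\infty$ algebras over $A$, and $P^0$ for the Steenrod
operation of degree zero, which is $Sq^0$ if $p=2$.

We need three facts from~\cite{Man01}.
\begin{enumerate}[(a)]
\item For $n\geq1$, the algebra $C(K(\bZ/p,n))$ is obtained from the free
$E_\infty$ dga on a class $\iota$ of cohomological degree $n$ by attaching
one $E_\infty$ cell along $\iota-P^0\iota$.
\item The functor $C$ sends homotopy pullbacks of spaces of finite type over
a simply connected base to homotopy pushouts of $E_\infty$ dgas.
\item If $Y$ is connected, nilpotent and of finite type, then the map
$Y\to\Map_k(C(Y),k)$ is a $p$-completion.
\end{enumerate}

\begin{lemma}\label{lem:periodic}
If $Y$ is connected, nilpotent and of finite type, then the map
$\Map_k(C(Y),k)\to\Map_k(C(Y),L)$ is an equivalence.
\end{lemma}
\begin{proof}
We write $K_n=K(\bZ/p,n)$ and let $A$ be $k$ or $L$. By (a), the space
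$\Map_k(C(K_{n+1}),A)$ is the fiber over $0$ of a self-map of the space of
cocycles of cohomological degree $n+1$ in $A$. Since $P^0$ is a stable
operation, this self-map induces $1-P^0$ on the homotopy groups
$H^{n+1-i}(A)$ at the base point $0$. For $i\geq1$ we get natural short
exact sequences
\[
0\to\operatorname{coker}(1-P^0\,|\,H^{n-i}A)\to
\pi_i\Map_k(C(K_{n+1}),A)\to\ker(1-P^0\,|\,H^{n+1-i}A)\to0 .
\]
In a strictly commutative dga, the only Steenrod operation that can be
non-zero on a class is the $p$-th power. Hence $P^0$ vanishes on $H^j(L)$
for $j\neq0$, while $H^0(L)=k$. So $k\to L$ induces isomorphisms on the
outer terms, and thus on the middle one. By (b), the space
$\Map_k(C(K_n),A)$ is the loop space of $\Map_k(C(K_{n+1}),A)$. This proves
the lemma for $Y=K_n$ with $n\geq1$.

A connected space whose homotopy groups are finite $p$-groups, almost all
of them trivial, is built from a point by finitely many principal
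fibrations with fibers of the form $K_n$. By (b), the lemma holds for these
spaces. For general $Y$, suitable Postnikov sections of the stages of the
Bousfield--Kan $\bF_p$-tower form a tower $\{Y_s\}$ of such spaces under $Y$
with $\colim_sH^*(Y_s;k)\cong H^*(Y;k)$~\cite[Chapter~III]{BK}. Then $C(Y)$
is the homotopy colimit of the $C(Y_s)$, and the claim follows by passing
to the homotopy limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p-adic}]
For a finite complex $X$, consider the commutative $\cI$-dga
$F=A^{\cI}(X)\otimes L\otimes\Omega$. Its algebra of $0$-cycles is
$\bigoplus_nZ^{2n}(X;k)u^n=Z^{\ev}(X)$. The complex $A^{\cI}(X)(\bld m)$ is
concentrated in degrees $\geq-m$, and for $m\geq1$ it has the homology of
$C(X)$ in that range. So the homology of $F(\bld m)$ is that of
$C(X)\otimes L$ once $m\geq\max(1,\dim X)$, and $F$ is stable. By
Proposition~\ref{prop:cycles} and Lemma~\ref{lem:stable}(i), there is a
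natural equivalence of $E_\infty$ dgas
\[
Z^{\ev}(X)_{h\cI}\simeq\tau_{\geq0}(C(X)\otimes L).
\]
For $X=*$ the right hand side is $k[u]$. By Theorem~\ref{thm:main}(i), the
mapping space to be computed is the first term of the following chain of
natural equivalences:
\begin{align*}
\Map_{k[u]}\bigl(\tau_{\geq0}(C(Y)\otimes L),\tau_{\geq0}(C(X)\otimes L)\bigr)
&\simeq\Map_{k[u]}\bigl(\tau_{\geq0}(C(Y)\otimes L),C(X)\otimes L\bigr)\\
&\simeq\Map_{L}\bigl(C(Y)\otimes L,C(X)\otimes L\bigr)\\
&\simeq\Map\bigl(X,\Map_k(C(Y),L)\bigr).
\end{align*}
The first equivalence is the universal property of the connective cover.
The second holds because inverting $u$ in $\tau_{\geq0}(C(Y)\otimes L)$
gives back $C(Y)\otimes L$. The third uses extension of scalars and the fact
that $C(X)\otimes L$ is the cotensor of $L$ with $X$ when $X$ is finite. By
Lemma~\ref{lem:periodic} and (c), the last term is $\Map(X,Y^{\wedge}_p)$.
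\end{proof}

\end{document}
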